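\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\bx}{\square}
\newcommand{\iq}{\int_{-q}^{q}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf Logarithmic spin diffusion and the magnon threshold\\[4pt] in a one-dimensional two-component Bose gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We study the transverse spin correlation function in the ferromagnetic ground state of the two-component Bose gas, at arbitrary repulsion and density. We prove the law predicted by Zvonarev, Cheianov and Giamarchi: a spin wave of small momentum $k$ evolves as $\exp(-i\omega(k)t-\beta k^2\log t)$, with an error $O(k^2\log(1/|k|))$ that is uniform in real time. For all momenta outside a closed countable set we also prove the power law at the magnon threshold, with the exact exponent and amplitude. The proofs consist in a controlled summation of the form factor series.
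\end{abstract}

\section{Introduction}

The subject of this paper is the propagation of a reversed spin in the two-component Bose gas with $\delta$-function repulsion. On a ring of length $L$ the Hamiltonian is
\begin{equation}\label{Ham}
H=\int_0^L\Bigl(\sum_{i}\partial_x\Psi_i^\dagger\partial_x\Psi_i+c\sum_{i,j}\Psi_i^\dagger\Psi_j^\dagger\Psi_j\Psi_i\Bigr)dx,\qquad c>0,
\end{equation}
where $\Psi_1,\Psi_2$ are canonical Bose fields. The ground states are fully polarized \cite{EisL}. Let $\Omega$ be the normalized ground state with all $N$ particles in the second component, and let $E_0$ be its energy. We keep $c$ and $\rho=N/L$ fixed. For $k\in\frac{2\pi}L\Z$ put
\begin{equation}\label{G-def}
S_k=\frac1{\sqrt N}\int_0^Le^{ikx}\Psi_1^\dagger(x)\Psi_2(x)\,dx,\qquad
G_L(k,t)=\langle S_k\Omega,e^{-it(H-E_0)}S_k\Omega\rangle=\int e^{-itE}\,\mathcal S_{k,L}(dE).
\end{equation}
The probability measure $\mathcal S_{k,L}$ is the dynamic spin structure factor.

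Spin waves in this gas have a quadratic dispersion $\omega(k)$ at small $k$ \cite{FucGKS}, so Luttinger liquid theory does not describe them. Zvonarev, Cheianov and Giamarchi \cite{ZCG07} argued that they form a separate universality class, the ferromagnetic liquid. In momentum space their prediction is
\begin{equation}\label{pred}
G(k,t)\approx e^{-i\omega(k)t-\beta k^2\log t},\qquad \beta=\frac{\mathcal K}{2\pi^2\rho^2},
\end{equation}
where $\mathcal K$ is the Luttinger parameter. It was further predicted that at a finite momentum the magnon pole is replaced by a singularity $(E-\omega(k))^{\alpha(k)-1}$ \cite{MatF,KamG,ZCG09}. These works rely on strong coupling approximations or on an effective theory of a mobile impurity. Exact Fredholm determinant representations are known when the background is equivalent to free fermions \cite{IzeP,GamPZ}. To our knowledge, neither prediction has been proved at finite coupling.

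Form factors of the model \eqref{Ham} were computed by Pozsgay, van Oei and Kormos \cite{PozOK} in particular cases and by Pakuliak, Ragoucy and Slavnov \cite{PakRS} in general, as a step towards its correlation functions. Here we sum the form factor series for \eqref{G-def} near the threshold and prove both predictions, the second one outside a countable set of momenta.

We use several ideas from the theory of the one-component gas. The separation of a form factor into a Cauchy part and a Fredholm determinant goes back to \cite{Sla90}. The summation over excitations near the Fermi boundaries was proposed in \cite{KitKMST,ShaPCI}; see also \cite{Koz}. There the shift function is frozen, and the sum is the normalization of the $z$-measures on Young diagrams \cite{KerOV}. The difficulty is that the true shift function depends on the state, and its boundary values appear in the exponent of $L$. Hence it cannot be frozen term by term. We grow the Young diagrams box by box and update the shift at every step. This gives a probability measure that approximates the true weights in total variation, which is strong enough to treat real time.

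Section~\ref{S-BA} describes the Bethe states with one reversed spin and their form factors. The two theorems are stated in section~\ref{S-MR}. In section~\ref{S-LS} we find all states near the threshold, and in section~\ref{S-AFF} we estimate their form factors. Section~\ref{S-SUM} contains the summation and completes the proofs. The resolution of the identity on which the series rests is proved in the appendix.

\section{Bethe ansatz with one reversed spin\label{S-BA}}

\subsection{Notation}

Put $\theta(u)=2\arctan(u/c)$ and $K(u)=\theta'(u)=2c/(u^2+c^2)$. For $\vt\in\R$ define a function $\vp=\vp_\vt(u)$, analytic in $|\Im u|<c/2$ and in $\vt$, by
\begin{equation}\label{phi}
e^{i\vp_\vt(u)}=\frac{c\,e^{i\vt/2}-2u\sin(\vt/2)}{c\,e^{-i\vt/2}-2u\sin(\vt/2)}=\frac{\Lambda-u+ic/2}{\Lambda-u-ic/2},\qquad \vp_\vt(0)=\vt .
\end{equation}
Here $\Lambda=\frac c2\cot\frac\vt2$ is the spin rapidity. We have $\vp_0=0$, $\vp_{\vt+2\pi}=\vp_\vt+2\pi$, and for real $u$
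\begin{equation}\label{phi-der}
\partial_\vt\vp>0,\qquad
\vp'(u)=\frac c{(u-\Lambda)^2+c^2/4}=\frac4c\sin^2\frac\vp2=\frac4c\sin^2\frac\vt2\;\partial_\vt\vp .
\end{equation}
For $\la\in\R^N$ we write
\[
\Delta(\la)=\prod_{j<l}(\la_l-\la_j),\qquad A(\la)=\prod_{j<l}\frac{\la_l-\la_j-ic}{\la_l-\la_j},\qquad Q_\la(u)=\prod_j(u-\la_j).
\]
A box of a Young diagram $Y$ has content $y(\bx)$ (column minus row) and hook length $h(\bx)$. If $Y$ has $n$ boxes, then $\dim Y=n!/\prod h(\bx)$, and we set
\begin{equation}\label{nuR}
\nu_Y=\frac1n\sum_{\bx\in Y}\delta_{y(\bx)/n},\qquad R(Y)=\frac1n\sum_{\bx\in Y}\log\frac n{1+|y(\bx)|}\ge0,
\end{equation}
with $\nu_\emptyset=\delta_0$ and $R(\emptyset)=0$. Finally, $(a)_n=a(a+1)\cdots(a+n-1)$.

\subsection{On-shell Bethe vectors}

A state with one particle in the first component is a function $\psi\in L^2(\mathcal C;\mathbb C^N)$, where $\mathcal C=\{0<x_1<\dots<x_N<L\}$. The component $\psi_r$ corresponds to the reversed spin being at $x_r$. In particular, $(S_k\Omega)_r=N^{-1/2}e^{ikx_r}\Omega(x)$.

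Given $m\in\Z$ and $\la\in\R^N$, there is a unique $\vt$ such that
\begin{equation}\label{BE1}
\sum_{j=1}^N\vp_\vt(\la_j)=2\pi m .
\end{equation}
With this $\vt$, the remaining Bethe equations are
\begin{equation}\label{BE2}
\Phi_j(\la):=L\la_j+\sum_l\theta(\la_j-\la_l)-\vp_\vt(\la_j)=\pi(2J_j-N-1),\qquad J_j\in\Z .
\end{equation}
The Jacobi matrix $\mathcal G=\partial\Phi/\partial\la$ is $L$ plus the Laplacian of a graph with edge weights
\[
K(\la_j-\la_l)-\frac{\vp'(\la_j)\vp'(\la_l)}{\sum_i\vp'(\la_i)},
\]
the second term being absent if $N$ divides $m$. These weights are nonnegative, because $1/\vp'(u)+1/\vp'(v)\ge1/K(u-v)$. Thus $\mathcal G\ge L$, and $\Phi$ is a diffeomorphism of $\R^N$ commuting with permutations. Each label $(J,m)$ with $J_1<\dots<J_N$ therefore gives exactly one solution, and its roots are distinct. The labels $(J,m)$ and $(J+1,m-N)$ give the same state. Its energy and momentum are
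\begin{equation}\label{Ek}
E=\sum_j\la_j^2,\qquad k=\sum_j\la_j=\frac{2\pi}L\Bigl(m+\sum_j(J_j-j)\Bigr).
\end{equation}

Let $s_j=e^{i\vp(\la_j)}$. Define $\mathbf b(\la)\in\mathbb C^N$ by $\mathbf b_r=s_1\cdots s_{r-1}(s_r-1)$ if $N\nmid m$, and by $\mathbf b_r=1$ otherwise. The Bethe vector \cite{Yang} is
\begin{equation}\label{psi}
\psi_{J,m}(x)=\frac1{|A(\la)|\,\|\mathbf b(\la)\|}\sum_{\tau\in\mathfrak S_N}A(\tau\la)\,\mathbf b(\tau\la)\,e^{i(\tau\la)\cdot x}.
\end{equation}

\begin{lemma}\label{L-Pars}
The vectors $\psi_{J,m}$ are eigenvectors of $H$ with the energies \eqref{Ek}, and for every $f\in L^2(\mathcal C;\mathbb C^N)$
\begin{equation}\label{Pars}
\sum_{m=0}^{N-1}\ \sum_{J_1<\dots<J_N}\frac{|\langle\psi_{J,m},f\rangle|^2}{\det\mathcal G}=\|f\|^2 .
\end{equation}
\end{lemma}

We prove this lemma in appendix~\ref{A-PL}. By polarization it gives the form factor series
\begin{equation}\label{series}
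\mathcal S_{k,L}=\sum W\,\delta_{E-E_0},\qquad W=\frac{|\langle S_k\Omega,\psi_{J,m}\rangle|^2}{\det\mathcal G},\qquad \sum W=1,
\end{equation}
where the sums run over the Bethe states of momentum $k$.

\subsection{Scalar products and form factors}

Let $\mu$ be the solution with $m=0$, $J_j=j$, and let $\mathcal G_0$ be its Jacobi matrix. Put $\chi_\la(x)=\sum_\tau A(\tau\la)e^{i(\tau\la)\cdot x}$. Then $\Omega$ is proportional to $\chi_\mu$ \cite{LiebL,Dor}. We need the Gaudin--Korepin formula \cite{Kor} and Slavnov's formula \cite{Sla89} for the one-component gas. In $L^2(\mathcal C)$, for arbitrary real $\la$, they read
\begin{gather}
\|\chi_\mu\|^2=|A(\mu)|^2\det\mathcal G_0,\qquad |\langle\chi_\mu,\chi_\la\rangle|=\frac{|\det M|}{|\Delta(\la)\Delta(\mu)|},\label{Slav}\\
M_{ab}=\frac1{\la_b-\mu_a}\left(e^{i\la_bL}\frac{Q_\mu(\la_b-ic)}{\la_b-\mu_a-ic}-\frac{Q_\mu(\la_b+ic)}{\la_b-\mu_a+ic}\right).\notag
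\end{gather}

Introduce the counting functions and the shift function
\begin{equation}\label{count}
\begin{aligned}
\xi_0(u)&=\frac1{2\pi}\Bigl(Lu+\sum_a\theta(u-\mu_a)\Bigr)+\frac{N+1}2,\\
\xi(u)&=\frac1{2\pi}\Bigl(Lu+\sum_b\theta(u-\la_b)-\vp(u)\Bigr)+\frac{N+1}2,
\end{aligned}
\qquad F=\xi_0-\xi .
\end{equation}
Thus $\xi_0(\mu_a)=a$ and $\xi(\la_b)=J_b$. For a function $g$ put $\sigma[g]=\sum_bg(\la_b)-\sum_ag(\mu_a)$. Let $r=Q_\mu/Q_\la$, let $r_l$ be its residue at $\la_l$, and set
\begin{gather*}
t_l=\frac{r_l}{1-e^{2\pi i\xi_0(\la_l)}},\qquad
T(u,v)=\frac1{r(u+ic)}\left(\frac{e^{i\vp(u)}}{u-v-ic}-\frac1{u-v+ic}\right),\\
B(u,v)=\log\left(|u-v+ic|\,\frac{\xi_0(u)-\xi_0(v)}{L(u-v)}\right).
\end{gather*}
Note that $t_l$ is regular when $\la_l$ meets one of the $\mu_a$.

\begin{prop}\label{P-exact}
If $N\nmid m$, then
\begin{equation}\label{W-exact}
W=\frac{L^2k^2}{cN\sum_b\vp'(\la_b)}\cdot
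\frac{\prod_a2\pi\xi_0'(\mu_a)\prod_b2\pi\xi_0'(\la_b)}{\det\mathcal G_0\,\det\mathcal G}\cdot
e^{-(\sigma\otimes\sigma)[B]}\;|\mathcal D|^2\,D,
\end{equation}
where, with $x_b=\xi_0(\la_b)=J_b+F(\la_b)$,
\begin{equation}\label{DD}
\mathcal D=\det_{b,l}\bigl(\delta_{bl}+T(\la_b,\la_l)\,t_l\bigr),\qquad
D=\frac{\Delta(x)^2\,\Delta(1,\dots,N)^2}{\prod_b\Gamma(x_b)^2\,\Gamma(N+1-x_b)^2}.
\end{equation}
\end{prop}

\begin{proof}
We first reduce $W$ to a one-component scalar product, as in \cite{PozOK}. For $0\le y\le L$, let $\chi^y(x)$ be obtained from $\chi_\la(x)$ by multiplying the term $\tau$ by $\prod_{j:\,x_j<y}e^{i\vp((\tau\la)_j)}$. Put $O(y)=\langle\Omega,\chi^y\rangle$. The jump of $\chi^y(x)$ at $y=x_r$ equals $|A|\,\|\mathbf b\|\,\psi_r(x)$. If $x_r<y<x_{r+1}$, the Bethe equations give
\[
\chi^y(x)=\chi_\la(x_{r+1},\dots,x_N,x_1+L,\dots,x_r+L).
\]
Since $\Omega$ is translation invariant, $O(y)=e^{iky}O(0)$. Hence
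\begin{equation}\label{red}
\sqrt N\,|A|\,\|\mathbf b\|\,\langle S_k\Omega,\psi\rangle=\int_0^Le^{-iky}\,dO(y)=ikL\,\langle\Omega,\chi_\la\rangle .
\end{equation}
By \eqref{phi-der}, $\|\mathbf b\|^2=c\sum_b\vp'(\la_b)$.

Now substitute $e^{i\la_bL}=-s_bQ_\la(\la_b+ic)/Q_\la(\la_b-ic)$ into $M$, and use
\[
\frac{r(u)}{u-\mu_a}=\sum_l\frac{r_l}{(u-\la_l)(\la_l-\mu_a)}
\]
at $u=\la_b\pm ic$. Since $s_b\,r(\la_b-ic)=e^{2\pi ix_b}r(\la_b+ic)$, we obtain
\[
M_{ab}=-\frac{Q_\mu(\la_b+ic)}{ic}\sum_l\frac{\delta_{bl}(1-e^{2\pi ix_b})+T(\la_b,\la_l)\,r_l}{\la_l-\mu_a}.
\]
Write $\mathrm{Cau}(\la,\mu)=\Delta(\la)^2\Delta(\mu)^2/\prod_{a,b}(\la_b-\mu_a)^2$. The Cauchy determinant gives
\[
\frac{|\langle\chi_\mu,\chi_\la\rangle|^2}{|A(\mu)A(\la)|^2}=\mathrm{Cau}(\la,\mu)\;e^{-(\sigma\otimes\sigma)[\log|u-v+ic|]}\;|\mathcal D|^2\prod_b4\sin^2\pi x_b .
\]
Changing the variable from $u$ to $\xi_0(u)$ turns the first two factors into
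\[
\mathrm{Cau}\bigl(x,(1,\dots,N)\bigr)\;e^{-(\sigma\otimes\sigma)[B]}\prod_a\xi_0'(\mu_a)\prod_b\xi_0'(\la_b).
\]
Finally, $\sin\pi x/\prod_{a=1}^N(a-x)=\pi/(\Gamma(x)\Gamma(N+1-x))$. Together with \eqref{red} this proves \eqref{W-exact}. The transformation of $M$ is valid for any generic $\la$, if $s_b$ is defined by the substitution above. So the case of integer $x_b$ follows by continuity.
\end{proof}

\section{Main results\label{S-MR}}

Let $(\hat Kg)(u)=\frac1{2\pi}\iq K(u-v)g(v)\,dv$. This operator preserves positivity and is a strict contraction in the supremum norm. The dressed charge, momentum and energy are defined by
\begin{equation}\label{dress}
Z-\hat KZ=1,\qquad P(u)=\int_0^uZ(v)\,dv,\qquad \ve-\hat K\ve=u^2-h_0,
\end{equation}
where $q$ and $h_0$ are fixed by $P(q)=\pi\rho$ and $\ve(\pm q)=0$. The sound velocity is $v_s=\ve'(q)/Z(q)$, and the Luttinger parameter is $\mathcal K=Z(q)^2$.

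The magnon momentum $\hat k(\vt)=\frac1{2\pi}\iq Z\vp_\vt\,du$ is an analytic diffeomorphism of $\R$. For $k=\hat k(\vt)$ define
\begin{equation}\label{magnon}
\omega(k)=-\frac1{2\pi}\iq\ve\,\vp_\vt'\,du,\qquad F_k-\hat KF_k=\frac{\vp_\vt}{2\pi},\qquad
\alpha_\pm=F_k(\pm q)^2,\qquad\alpha(k)=\alpha_++\alpha_- .
\end{equation}
Both $\omega$ and $\alpha$ are even and analytic, and $\omega$ has period $2\pi\rho$. The values $F_k(\pm q)$ increase strictly with $k$, and $F_k=kZ/(2\pi\rho)+O(k^2)$. Hence $\alpha(k)>0$ for $k\ne0$, and
\begin{equation}\label{smallk}
\alpha(k)=\beta k^2+O(k^4),\qquad \beta=\frac{\mathcal K}{2\pi^2\rho^2}.
\end{equation}

In both theorems $c>0$ and $\rho>0$ are arbitrary, $L=N/\rho\to\infty$, and $k_L\in\frac{2\pi}L\Z$ is any sequence converging to $k$.

\begin{thm}\label{T-diff}
There are $k_0,C>0$, depending only on $c$ and $\rho$, such that for $0<|k|<k_0$ and every $t\in\R$
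\begin{equation}\label{res-diff}
\limsup_{L\to\infty}\Bigl|G_L(k_L,t)-e^{-i\omega(k)t-\beta k^2\log(1+|t|)}\Bigr|\le Ck^2\log\frac1{|k|}.
\end{equation}
\end{thm}

The bound does not depend on $t$. It therefore covers the whole decay of the spin wave, which takes a time of order $\exp(1/\beta k^2)$. In coordinate space, the exponential in \eqref{res-diff} is for $t>0$ the propagator of the equation
\[
\partial_t\mathsf m=-i\omega(-i\partial_x)\mathsf m+\frac\beta{1+t}\,\partial_x^2\mathsf m .
\]
Apart from the unitary dispersion, this is diffusion in the time $\log t$.

\begin{thm}\label{T-edge}
For every $k\in\R$, the lowest excitation energy of a state with one reversed spin and momentum $k_L$ converges to $\omega(k)$, and $|\omega'(k)|<v_s$. There is a closed countable set $\mathcal X\subset\R$, in which $0$ is isolated, such that for $k\notin\mathcal X$ and $\eta\downarrow0$
\begin{equation}\label{res-edge}
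\limsup_{L\to\infty}\left|\mathcal S_{k_L,L}\bigl([0,\omega(k)+\eta]\bigr)-\frac{\mathcal A(k)\,\eta^{\alpha(k)}}{\Gamma(1+\alpha(k))}\right|=O\bigl(\eta^{\alpha(k)+1/2}\bigr).
\end{equation}
The amplitude is strictly positive and equals
\[
\mathcal A(k)=\frac{a(k)}{(2\pi\rho)^{\alpha}\,v_+^{\alpha_+}\,v_-^{\alpha_-}},\qquad v_\pm=v_s\mp\omega'(k),
\]
where $a(k)$ is given by \eqref{ampl}.
\end{thm}

In particular, there is no magnon pole at these momenta. Taking the Laplace transform of \eqref{res-edge}, we see that every limit point of $G_L(k_L,-i\tau)$ equals $\mathcal A e^{-\omega\tau}\tau^{-\alpha}(1+O(\tau^{-1/2}))$ as $\tau\to\infty$.

In the proofs $k$ stays in a bounded interval and $L$ is large. The constants $C$ and those in $O(\cdot)$ may depend on $c$, $\rho$ and this interval. They never depend on $L$ or on the state.

\section{States near the threshold\label{S-LS}}

\subsection{Stability of the magnon}

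We first show that a magnon cannot lower the energy by giving momentum to a particle or a hole.

\begin{lemma}\label{L-Landau}
The velocity $v=\ve'/Z$ satisfies $Zv'\ge2$ on $\R$. There is $\gamma>0$ such that for all real $k$ and $u$
\begin{equation}\label{Landau}
|\omega'(k)|\le(1-\gamma)v_s,\qquad |\omega(k+P(u)-\pi\rho)-\omega(k)|\le(1-\gamma)|\ve(u)| .
\end{equation}
\end{lemma}

\begin{proof}
We have $\ve'-\hat K\ve'=2u$. For $0\le s\le1$ put $Z_s=(1-s\hat K)^{-1}1$ and $V_s=Z_s^{-1}(1-s\hat K)^{-1}2u$, so that $V_1=v$. Differentiating the two integral equations, we find
\[
Z_s(u)V_s'(u)=2+\frac s{2\pi}\iq K'(u-w)\bigl(V_s(w)-V_s(u)\bigr)Z_s(w)\,dw .
\]
The factor $K'(u-w)$ has the sign of $w-u$. Thus, if $V_s$ is nondecreasing on $[-q,q]$, then $Z_sV_s'\ge2$ there. The set of such $s$ is therefore open and closed in $[0,1]$. It contains $0$, hence also $1$. For $u>q$ the same formula gives $Zv'\ge2$ as long as $v(u)\ge v(q)$, and so for all $u>q$. The case $u<-q$ is symmetric.

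Integration by parts in \eqref{magnon} gives $\omega'=\iq vZ\,\partial_\vt\vp\big/\iq Z\,\partial_\vt\vp$. Hence $|\omega'|<v_s$.

Consider the hole dispersion $e(x)=-\ve(P^{-1}(\pi\rho-x))$ on $[0,2\pi\rho]$. It is strictly concave and symmetric, with $e(0)=0$ and $e'(0)=v_s$. Consequently $|e(x')-e(x)|\le e(|x'-x|)$. Let $0\le k<k'<2\pi\rho$ correspond to $+\infty\ge\Lambda>\Lambda'$. Take a Cauchy random variable $U$ of width $c/2$, and let $x\le x'$ be the values of $\pi\rho-P(\Lambda+U)$ and $\pi\rho-P(\Lambda'+U)$, truncated to $[0,2\pi\rho]$. Since $\vp'/2\pi$ is the density of $\Lambda+U$, we have $k=\mathbb Ex$ and $\omega(k)=\mathbb E\,e(x)$, and similarly for $k'$. Jensen's inequality gives
\[
|\omega(k')-\omega(k)|\le\mathbb E\,e(x'-x)<e(k'-k).
\]
By periodicity and symmetry, $|\omega(k+x)-\omega(k)|/e(x)<1$ for all $k$ and $0<x<2\pi\rho$. This ratio extends continuously to the endpoints with the value $|\omega'(k)|/v_s<1$. Compactness now gives the first inequality in \eqref{Landau}, and the second one for $|u|\le q$. For $|u|>q$ the second follows from the first, because $|\ve(u)|\ge v_s(|P(u)|-\pi\rho)$.
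\end{proof}

Since $Z$ is bounded and $Z\ge1$, the lemma also shows that $\ve(u)/(u^2-q^2)\ge1/C$. In particular $\omega\ge0$.

\subsection{Energy and shift function}

Consider a Bethe state of momentum $k$. Among its equivalent labels we choose one that minimizes $n=\sum_b|J_b-b|$. The sequence $J_b-b$ is nondecreasing. Its positive terms are the rows of a Young diagram $Y_+$, and its negative terms give the rows of a diagram $Y_-$. Put
\[
n_\pm=|Y_\pm|,\qquad p_\pm=\frac{2\pi n_\pm}L,\qquad \delta=p_++p_-+\frac1L .
\]
By \eqref{Ek}, $2\pi m/L=k-p_++p_-$. Conversely, every pair of diagrams with $n<N/2$ arises in this way, and different such pairs give different states.

For $p=(p_+,p_-)$ and a pair $\nu=(\nu_+,\nu_-)$ of probability measures on $[-1,1]$ define
\begin{gather}
\mathcal B_{p,\nu}[g]=\sum_\pm\pm p_\pm\int(g\circ P^{-1})'\bigl(\pm(\pi\rho+p_\pm x)\bigr)\,\nu_\pm(dx),\notag\\
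\mathcal E(p,\nu)=\omega(k-p_++p_-)+\mathcal B_{p,\nu}[\ve],\qquad
\zeta_\pm(p,\nu)=\pm F_{k-p_++p_-}(\pm q)\mp\mathcal B_{p,\nu}[\Theta(\pm q,\cdot)].\label{Ezeta}
\end{gather}
Here $\Theta(\cdot,w)=(1-\hat K)^{-1}\theta(\cdot-w)/2\pi$ is the dressed phase. Uniformly in $\nu$, for small $p$,
\begin{equation}\label{E-lin}
\mathcal E(0,\nu)=\omega(k),\qquad\partial_{p_\pm}\mathcal E=v_\pm+O(|p|),\qquad
\zeta_\pm(0,\nu)=\pm F_k(\pm q),\qquad \nabla_p\zeta_\pm=O(1).
\end{equation}
For a Bethe state we take $\nu_\pm=\nu_{Y_\pm}$.

\begin{prop}\label{P-low}
{\rm(i)} If $\delta$ is bounded, then
\begin{gather}
\sigma[g]=\iq g'F\,du+\mathcal B_{p,\nu}[g]+O(1/L),\qquad \hat k(\vt)=k-p_++p_-+O(1/L),\label{lin}\\
E-E_0=\mathcal E(p,\nu)+O(1/L),\qquad \pm F(\pm q)=\zeta_\pm(p,\nu)+O(1/L).\label{EF}
\end{gather}
The first error is proportional to the maximum of $|g'|+|g''|$ on the $C\delta$-neighborhood of $[-q,q]$. Moreover, $F=F_k+O(\delta)$ in the strip $|\Im u|\le c/4$.

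{\rm(ii)} If $E-E_0\le\omega(k)+1$, then $E-E_0\ge\omega(k)+(p_++p_-)/C-C/L$.
\end{prop}

\begin{proof}
Let $\Phi^0$ be the map \eqref{BE2} without $\vp$. Multiplying $\Phi^0_j(\la)-\Phi^0_j(\la')$ by the sign of $\la_j-\la_j'$ and summing, we get
\begin{equation}\label{l1}
L\|\la-\la'\|_1\le\|\Phi^0(\la)-\Phi^0(\la')\|_1,
\end{equation}
since $\theta$ is odd and increasing. Put $\kappa_j=\pi(2j-N-1)/L$. By the midpoint rule, the points $P^{-1}(\kappa_a)$ satisfy the ground state equations up to $O(1/L)$. So \eqref{l1} gives $\xi_0=LP/2\pi+(N+1)/2+O(1/L)$ in the strip.

Next we derive a formula valid for all states. On the real line $L/C\le\xi'\le CL$ and $|\xi''|\le CL$. Put $u_j=\xi^{-1}(j)$ and $I=\{j\in\Z:|u_j|<q\}$. Summing the last equation of \eqref{dress} over the roots gives
\[
E-h_0N=\sum_{j\in J}\ve(u_j)-\iq\ve\,\xi'\,du+\frac L{2\pi}\iq\ve\,du+\omega(\hat k(\vt)).
\]
The first integral equals $\sum_{j\in I}\ve(u_j)+O(1/L)$, because the derivative of $\min(\ve,0)\circ\xi^{-1}$ has total variation $O(1/L)$. Subtracting the same formula for the ground state, we obtain
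\begin{equation}\label{E-all}
E-E_0=\omega(\hat k(\vt))+\sum_{j\in J\triangle I}|\ve(u_j)|+O(1/L).
\end{equation}

(i) The function $\vp$ has constant sign. Hence \eqref{l1} gives $\|\la-\mu\|_1\le2\pi(n+|m|)/L\le C$. It follows that $F$ is bounded in the strip, and \eqref{BE1} yields the second formula of \eqref{lin}. It also follows that, for $|j|\le CL$,
\[
P(u_j)=\kappa_j+O(L^{-1}),\qquad P(u_{j+1})-P(u_j)=\frac{2\pi}L+O(L^{-2}),\qquad u_a-\mu_a=\frac{F(\mu_a)}{\xi_0'(\mu_a)}+O(L^{-2}).
\]
The last relation gives $\sum_a(g(u_a)-g(\mu_a))=\iq g'F+O(1/L)$. We pass from $\{1,\dots,N\}$ to $J$ by adding boxes one at a time. A box of $Y_+$ with content $y$ moves a quantum number from $N+y$ to $N+y+1$. A box of $Y_-$ moves one from $1-y$ to $-y$. Summing over the boxes, we get
\begin{equation}\label{boxes}
\sum_b\bigl(g(\la_b)-g(u_b)\bigr)=\mathcal B_{p,\nu}[g]+O(1/L).
\end{equation}
This proves \eqref{lin}. Applying \eqref{lin} to $2\pi F(u)=\vp(u)-\sigma[\theta(u-\cdot)]$ and inverting $1-\hat K$ gives both statements on $F$. The set $I$ differs from $\{1,\dots,N\}$ in $O(1)$ points, where $\ve(u_j)=O(1/L)$. Thus, by \eqref{boxes}, the sum in \eqref{E-all} is $\mathcal B_{p,\nu}[\ve]+O(1/L)$. This proves \eqref{EF}.

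(ii) Let $Q(j)=(j-\xi(q))(j-\xi(-q))$, so that $|\ve(u_j)|\ge|Q(j)|/CL^2$. Let $J'$ be an interval of $N$ integers whose center is within $1/2$ of the minimum of $Q$. The integers $d_b=J_b-J'_b$ are nondecreasing, and
\[
\sum_{J\triangle I}|Q|\ge\sum_JQ-\sum_{J'}Q\ge\sum_b(d_b^2-|d_b|)+\sum_{b<l}(d_l-d_b)\ge\frac12\sum_l\sum_b|d_b-d_l|\ge\frac{Nn}2 .
\]
The last step uses the minimality of $n$. Thus the sum in \eqref{E-all} is at least $(p_++p_-)/C$. Since the energy is bounded, so is $\delta$, and part (i) applies. Summing over the boxes once more, we see that the sum in \eqref{E-all} equals
\[
\sum_{j\in J\triangle\{1,\dots,N\}}|\ve(P^{-1}(\kappa_j))|+O(1/L).
\]
On the other hand, $p_+-p_-$ is the sum of $\pm(\kappa_j-\pi\rho)$ over the same set, with the plus sign for $j\in J$. We apply \eqref{Landau} once for each such $j$. It shows that $E-E_0-\omega(k)$ is at least $\gamma$ times the sum in \eqref{E-all}, up to $O(1/L)$.
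\end{proof}

Part (ii), and part (i) for empty diagrams, prove the first assertion of theorem~\ref{T-edge}.

\section{Asymptotics of the form factors\label{S-AFF}}

\subsection{The amplitude\label{SS-amp}}

Write $F_\pm=F_k(\pm q)$ and suppose that $F_\pm\notin\Z$. Let $\mathcal U$ be the complex $c/8$-neighborhood of $[-q,q]$. Let $\mathcal R_\pm\subset\mathcal U$ be closed squares with centers $\pm q$ and half-side $\varrho$, so small that $F_k$ takes no integer values on them. Put
\[
r_k(u)=\exp\iq\frac{F_k(v)}{u-v}\,dv .
\]
For a bounded analytic function $g$ on $\mathcal U$ define
\begin{equation}\label{Mk}
\mathcal M_k[g]=\sum_\pm\oint_{\partial\mathcal R_\pm}\frac{g\,r_k}{1-e^{2\pi iF_k}}\,\frac{du}{2\pi i}-\int_{-q+\varrho}^{q-\varrho}g(u)\,r_k(u+i0)\,\frac{du}{2\pi i}.
\end{equation}
This does not depend on $\varrho$, because $r_k(u-i0)=e^{2\pi iF_k(u)}r_k(u+i0)$. Let $T_k$ be the kernel $T$ with $r=r_k$ and $\hat k(\vt)=k$, and let
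\begin{equation}\label{Dk}
\mathcal D_k=\sum_{j\ge0}\frac1{j!}\,\mathcal M_k^{\otimes j}\Bigl[\det_{a,b\le j}T_k(u_a,u_b)\Bigr].
\end{equation}
The series converges by Hadamard's inequality. With $\mathsf G$ the Barnes function, we set
\begin{equation}\label{ampl}
a(k)=\frac{2\pi k^2}{c\rho\iq Z\vp_\vt'\,du}\;\frac{|\mathcal D_k|^2}{\det^2(1-\hat K)}\;(2\pi)^{F_+-F_-}\,\mathsf G^2(1+F_-)\,\mathsf G^2(1-F_+)\;e^{-I_1-I_2}.
\end{equation}
Here, with $\mathsf f(s)=F_k(P^{-1}(\pi\rho(2s-1)))$,
\begin{align*}
I_1&=\iq\!\iq F_k(u)F_k(v)\,\partial_u\partial_v\log\Bigl(|u-v+ic|\,\frac{P(u)-P(v)}{u-v}\Bigr)\,du\,dv,\\
I_2&=\int_0^1\Bigl(\frac{\mathsf f(s)^2-F_-^2}s+\frac{\mathsf f(s)^2-F_+^2}{1-s}\Bigr)ds+\frac12\int_0^1\!\!\int_0^1\Bigl(\frac{\mathsf f(s)-\mathsf f(s')}{s-s'}\Bigr)^2ds\,ds'.
\end{align*}

For small $k$ the function $F_k/k$ has no zeros in a fixed neighborhood of $[-q,q]$. Then \eqref{Mk} is the integral of $g\,r_k/(1-e^{2\pi iF_k})$ over a single loop around the segment, and $r_k$ may be replaced there by $r_k-1$. In this form $\mathcal M_k$ is analytic at $k=0$, and $\mathcal M_0[g]=-\frac1{2\pi i}\iq g$. Since $T_0(u,v)=iK(u-v)$, we get $\mathcal D_0=\det(1-\hat K)\ne0$. The first factor of \eqref{ampl} tends to $1$, because $k\sim\rho\vt$ and $\vp'\sim\vt^2/c$. Thus $a(k)$ is real analytic near zero and $a(0)=1$.

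Formulas \eqref{Mk} and \eqref{Dk} define an analytic function of $k$ in a complex neighborhood of $\R$, except on the discrete set where $F_+$ or $F_-$ is an integer. This domain is connected, so the zeros of $\mathcal D_k$ in it are isolated. We define $\mathcal X$ as the set of real $k$ for which
\[
k\in2\pi\rho\Z,\qquad\text{or}\quad F_+\in\Z,\qquad\text{or}\quad F_-\in\Z,\qquad\text{or}\quad\mathcal D_k=0 .
\]
It is closed and countable, $0$ is isolated in it, and $a(k)>0$ outside it.

From now on $k\ne0$ lies in a small fixed neighborhood either of a point outside $\mathcal X$ or of $0$. In the first case $O_*$ means the same as $O$. In the second case the constant in $O_*$ may grow as a fixed power of $1/|k|$. We call a quantity {\it small} if it is below a suitable constant in the first case, and below a suitable power of $|k|$ in the second. In both cases $\varrho$ can be fixed, and $1/(1-e^{2\pi iF_k})=O_*(1)$ on $\mathcal R_\pm$.

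\subsection{A uniform estimate}

\begin{prop}\label{P-asy}
For every state with small $\delta$,
\begin{equation}\label{W-asy}
W=a(k)\prod_\pm\Bigl(N^{-\zeta_\pm^2}\prod_{\bx\in Y_\pm}\frac{(y(\bx)+\zeta_\pm)^2}{h(\bx)^2}\Bigr)\,
\exp\Bigl\{O_*(\delta^{1/2})+O(\delta)\bigl(R(Y_+)+R(Y_-)\bigr)\Bigr\},
\end{equation}
where $\zeta_\pm=\zeta_\pm(p,\nu)$ is given by \eqref{Ezeta}.
\end{prop}

\begin{proof}
Since $k\notin2\pi\rho\Z$ and $\delta$ is small, $N\nmid m$. We examine the factors of \eqref{W-exact} in turn.

{\sl Step 1: the regular factors.} By proposition~\ref{P-low}, the first factor of \eqref{W-exact} equals the first factor of \eqref{ampl} times $1+O_*(\delta)$. Applying \eqref{lin} twice gives $(\sigma\otimes\sigma)[B]=I_1+O(\delta)$. For analytic $g$ we have $\sum_bg(\la_b)/\xi'(\la_b)=\iq g+O(\delta)$. Also, by \eqref{phi-der},
\[
\mathcal G_{bl}=2\pi\xi'(\la_b)\delta_{bl}-K(\la_b-\la_l)+O(1/N).
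\]
The Fredholm expansion and Hadamard's inequality therefore give
\[
\frac{\det\mathcal G}{\prod_b2\pi\xi'(\la_b)}=\det(1-\hat K)+O(\delta),
\]
and the same holds for $\mathcal G_0$. Finally, $\prod_b\xi_0'(\la_b)/\xi'(\la_b)=\prod_b(1+F'(\la_b)/\xi'(\la_b))=e^{F_+-F_-+O(\delta)}$.

{\sl Step 2: the determinant $\mathcal D$.} It is given by the series \eqref{Dk} with the kernel $T=T_k+O(\delta)$ and the functional $\mathcal M[g]=\sum_lt_lg(\la_l)$. We show that
\begin{equation}\label{MM}
\mathcal M[g]=\mathcal M_k[g]+O_*(\delta^{1/2})\sup_{\mathcal U}|g| .
\end{equation}
Hadamard's inequality then gives $\mathcal D=\mathcal D_k+O_*(\delta^{1/2})$.

Move the inner sides of $\mathcal R_\pm$ by $O(1/L)$, so that they cross the real axis at points $w_\pm$ where both $\xi$ and $\xi_0$ are at distance at least $1/5$ from $\Z$. Let $\mathcal R_0$ be the rectangle between $\mathcal R_-$ and $\mathcal R_+$. Then
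\begin{equation}\label{M-cont}
\mathcal M[g]=\sum_\pm\oint_{\partial\mathcal R_\pm}\frac{g\,r}{1-e^{2\pi iF}}\,\frac{du}{2\pi i}+\oint_{\partial\mathcal R_0}\frac{g\,r}{1-e^{2\pi i\xi_0}}\,\frac{du}{2\pi i}.
\end{equation}
Indeed, $F(\la_l)-\xi_0(\la_l)\in\Z$, and $F$ takes no integer values on $\mathcal R_\pm$. Since $\Im\xi_0(u)/\Im u\ge L/2\pi$, the zeros of the last denominator in $\mathcal R_0$ are real. They are among the $\mu_a$, so they cancel against $Q_\mu$. On $\partial\mathcal R_0$ the factor $1/(1-e^{2\pi i\xi_0})$ equals $1$ above the real axis and $0$ below it, up to $O(e^{-L|\Im u|})$.

We claim that $r$ is bounded on the lines $\Re u=w_\pm$. We have $r(u)=\prod_b(1+z_b)$ with $z_b=(\la_b-\mu_b)/(u-\la_b)$, and
\[
\log|r(u)|\le\sum_b\Re z_b+\frac12\sum_b|z_b|^2 .
\]
The roots at a distance of order one from $w_\pm$ contribute $O(1)$, because $\|\la-\mu\|_1\le C$. For the roots within $\varrho/2$ of $w_\pm$ we have $J_b=b$. There $\la_b-\mu_b$ is $O(1/L)$, and it changes by $O(L^{-2})$ from $b$ to $b+1$. The $i$-th roots to the left and to the right of $w_\pm$ are at distance at least $i/CL$ from it, and they are mirror images up to $O(1/L+i^2/L^2)$. Since $\Re(u-\la)^{-1}$ is odd in $\la-w_\pm$, this pair contributes $O(i^{-2}+L^{-1})$. The claim follows.

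The parts of the inner sides with $|\Im u|\le\delta^{1/2}$ thus contribute $O_*(\delta^{1/2})$ to \eqref{M-cont}. At a distance $d\ge\delta^{1/2}$ from $[-q,q]$, formula \eqref{lin} with $g=\log(u-\cdot)$ gives $r=r_k(1+O(\delta/d^2))$. The function $r_k$ is bounded on the contours. Integrating the errors, we obtain \eqref{MM}.

{\sl Step 3: the factor $D$ without the boxes.} Put $f(j)=F(\xi^{-1}(j))$, so that $x_b=J_b+f(J_b)$. The $i$-th derivative of $f$ is $O(L^{-i})$, and
\[
f(N)=\zeta_++O(1/L),\qquad f(1)=-\zeta_-+O(1/L).
\]
Let $D^0$ be obtained from $D$ by replacing $J_b$ with $b$, {\it keeping the same function} $f$. Denote the digamma function by $\psi_0$, and put
\[
f_{jl}=\frac{f(l)-f(j)}{l-j},\qquad \mathsf b_j(z)=\frac{\Gamma(j)\,e^{z\psi_0(j)}}{\Gamma(j+z)} .
\]
Since $\sum_{j<l}f_{jl}=\sum_jf(j)(\psi_0(j)-\psi_0(N+1-j))$, we have exactly
\[
D^0=\prod_{j<l}(1+f_{jl})^2e^{-2f_{jl}}\;\prod_{j=1}^N\mathsf b_j(f(j))^2\,\mathsf b_{N+1-j}(-f(j))^2 .
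\]
The logarithm of the first product is $-\sum_{j<l}f_{jl}^2+O(1/N)$. Stirling's formula for $\mathsf G$ gives
\[
\prod_{j=1}^N\mathsf b_j(z)=N^{-z^2/2}\,\mathsf G(1+z)\,(2\pi/e)^{-z/2}\,(1+O(1/N)).
\]
Between $f(1)$ and $f(j)$ we have $\partial_z\log\mathsf b_j(z)=-z/j+O_*(j^{-2})$, and $f(j)-f(1)=O(j/N)$. The other endpoint is treated in the same way. Replacing Riemann sums by integrals, we find
\begin{equation}\label{D0}
D^0=N^{-\zeta_+^2-\zeta_-^2}\,(2\pi/e)^{F_+-F_-}\,\mathsf G^2(1+F_-)\,\mathsf G^2(1-F_+)\,\exp\Bigl\{-I_2+O_*\Bigl(\delta+\frac{\log N}N\Bigr)\Bigr\}.
\end{equation}

{\sl Step 4: the boxes.} We have $\Delta(x)=\Delta(J)\prod_{b<l}(1+f_{J_bJ_l})$. Adding one box changes the logarithm of the last product by $O(1/L)$. By Weyl's dimension formula and the hook-content formula,
\[
\frac{\Delta(J)}{\Delta(1,\dots,N)}=e^{O(n_+n_-/N^2)}\prod_\pm\prod_{\bx\in Y_\pm}\frac{N+y(\bx)}{h(\bx)} .
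\]
The exponential accounts for the pairs of rows of $Y_+$ and $Y_-$: rows of lengths $a$ and $b$ give a factor $1+O(ab/N^2)$.

Consider a box of $Y_+$ with content $y$, and let $j=N+y$. It multiplies $1/|\Gamma(x)\Gamma(N+1-x)|$ by
\[
\frac{|y+f(j)|}{j+f(j)}\,\exp\Bigl\{\bigl(f(j+1)-f(j)\bigr)\bigl(\psi_0(-y-z)-\psi_0(j+1+z)\bigr)\Bigr\}
\]
for some $z$ between $f(j)$ and $f(j+1)$. The inverse distance from $z$ to $\Z$ is $O_*(1)$, so $\psi_0(-y-z)=\log(1+|y|)+O_*(1)$. Also $f(j)-\zeta_+=O((1+|y|)/L)$. Hence this factor equals
\[
\frac{|y+\zeta_+|}{N+y}\,\exp\Bigl\{O_*\Bigl(\frac1L\Bigr)+O\Bigl(\frac1L\log\frac N{1+|y|}\Bigr)\Bigr\}.
\]
A box of $Y_-$ gives the same expression with $\zeta_-$. The errors add up to $O_*(\delta\log\frac1\delta)+O(\delta)(R(Y_+)+R(Y_-))$. Combining this with \eqref{D0} and with steps 1 and 2 proves \eqref{W-asy}.
\end{proof}

For empty diagrams \eqref{W-asy} shows that $N^{\alpha}W\to a(k)$. By reflection symmetry $a(k)$ is therefore even, and so
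\begin{equation}\label{a0}
a(k)=1+O(k^2),\qquad k\to0 .
\end{equation}

\section{Summation of the form factors\label{S-SUM}}

\subsection{A growth process}

Let $Y$ have $j$ boxes, and put $\mathcal P(u)=\prod_{\bx\in Y}(1-(u-y(\bx))^{-2})$. Kerov's formulas \cite{Ker} state that
\begin{equation}\label{Kerov}
\sum_{\bx}\frac{\dim(Y+\bx)}{(j+1)\dim Y}\,\frac1{u-y(\bx)}=\frac1{u\mathcal P(u)},\qquad
\sum_{\bx}\frac{\dim(Y-\bx)}{\dim Y}\,\frac1{u-y(\bx)}=\frac uj\bigl(1-\mathcal P(u)\bigr).
\end{equation}
The sums run over the addable and the removable boxes respectively. The weights in the first sum have total mass $1$, mean $0$ and variance $j$. Hence, for real $z\notin\Z$, the numbers
\begin{equation}\label{trans}
\mathsf p_z(Y,\bx)=\frac{(y(\bx)+z)^2}{z^2+j}\,\frac{\dim(Y+\bx)}{(j+1)\dim Y}
\end{equation}
are transition probabilities. They generate the $z$-measures \cite{KerOV}. Their product along any path from $\emptyset$ to a diagram $Y$ with $n$ boxes is
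\begin{equation}\label{path}
\frac1{\dim Y}\,\frac{n!}{(z^2)_n}\prod_{\bx\in Y}\frac{(y(\bx)+z)^2}{h(\bx)^2}.
\end{equation}

Fix $n_\pm$, and thus $p$. From now on a {\it path} is a pair of sequences $Y^j_\pm$, $j\ge0$, that start from $\emptyset$, grow by one box per step, and stop at $Y_\pm$ when $j=n_\pm$. Let $\nu^j$ be the pair of measures \eqref{nuR} at time $j$, and let $\nu$ be the final pair. We define a probability measure $\mathbb Q_p$ on paths as follows. In the step from $j$ to $j+1$, the unfinished diagrams grow independently by the rule \eqref{trans}, with the {\it current} parameters
\[
z_\pm^j=\zeta_\pm(p,\nu^j).
\]
Our aim is to compare $\mathbb Q_p$ with the weights \eqref{W-asy}, which involve the final parameters.

For one of the two sequences, with final size $n\ge1$, put $g_j(w)=\sum_{\bx\in Y^j}(jw-y(\bx))^{-1}$ for $1\le j\le n$. This is the Stieltjes transform of $\nu_{Y^j}$. With $j(s)=\min(n,\lceil s^{-4}\rceil)$, consider
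\begin{equation}\label{X}
\max_{1\le j\le n}j^{1/4}\oint_{|w|=2}|g_j(w)-g_n(w)|\,|dw|+\int_0^1|g_{j(s)}(is)-g_n(is)|\,ds .
\end{equation}
Let $X$ be the sum of the quantities \eqref{X} over the nonempty sequences. The integrands in \eqref{Ezeta} are analytic, so Cauchy's formula gives
\begin{equation}\label{Lip}
|\zeta_\pm(p,\nu^j)-\zeta_\pm(p,\n u)|+|\mathcal E(p,\nu^j)-\mathcal E(p,\nu)|\le C\delta\,(1+X)\,(j+1)^{-1/4}.
\end{equation}

\begin{lemma}\label{L-mart}
We have $\mathbb EX\le C$ both under $\mathbb Q_p$ and under the uniform distribution on the paths with any prescribed final diagrams.
\end{lemma}

\begin{proof}
Let $|w|\le2$, and let $w$ be at distance at least $s$ from $[-1,1]$, where $0<s\le1$. For $j\ge s^{-4}$ put $u=jw$ and $\Sigma_j=\sum_{\bx\in Y^j}(u-y(\bx))^{-2}$. Then
\[
\Sigma_j=O(j^{-1}s^{-2}),\qquad \mathcal P(u)^{\pm1}=1\mp\Sigma_j+O(j^{-2}s^{-4}).
\]
Let $y_j$ be the content of the $j$-th box. Taylor expansion gives
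\[
g_{j+1}-g_j=\frac1{u-y_{j+1}}-w\Sigma_j+O(j^{-2}s^{-3}),\qquad
g_j-g_{j-1}=\frac1{u-y_j}-w\Sigma_j+O(j^{-2}s^{-3}),
\]
with $j\ge2$ in the second formula. Under $\mathbb Q_p$, by \eqref{Kerov} and \eqref{trans}, the expectation of $1/(u-y_{j+1})$ given the past is
\[
\frac1{z^2+j}\Bigl(\frac{(u+z)^2}{u\mathcal P(u)}-u-2z\Bigr)=w\Sigma_j+O(j^{-2}s^{-4}),
\]
where $z$ is the current parameter. Under the uniform distribution, the expectation of $1/(u-y_j)$ given $Y^j,Y^{j+1},\dots$ is $w(1-\mathcal P(u))$, which has the same expansion.

So $g_j$ is a martingale, forward in the first case and backward in the second, with increments $O(j^{-1}s^{-2})$, up to a drift $O(j^{-2}s^{-4})$ per step. Doob's inequality yields
\[
\mathbb E\max_{i\le j\le n}|g_j(w)-g_n(w)|\le Ci^{-1/2}s^{-2},\qquad i\ge s^{-4}.
\]
This bounds the second term of \eqref{X}. For the first term take $s=1$ and sum over $i=1,2,4,\dots$
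\end{proof}

We spread the weight $W$ of a state evenly over the paths leading to it, and put
\[
\mathbb W_p(\text{path})=\frac W{\dim Y_+\dim Y_-},\qquad
\mathsf w_L(p)=a(k)\prod_\pm N^{-\alpha_\pm}\frac{(\alpha_\pm)_{n_\pm}}{n_\pm!}.
\]
Since $(\alpha)_n/n!\sim n^{\alpha-1}/\Gamma(\alpha)$, the measure with masses $\mathsf w_L(p)$ converges weakly on bounded sets to
\begin{equation}\label{w-lim}
\mathsf w(dp)=\frac{a(k)}{(2\pi\rho)^\alpha}\prod_\pm\frac{p_\pm^{\alpha_\pm-1}\,dp_\pm}{\Gamma(\alpha_\pm)} .
\end{equation}

\begin{prop}\label{P-TV}
For small $\eta$,
\begin{equation}\label{TV}
\limsup_{L\to\infty}\sum_{p\in[0,\eta]^2}\ \sum_{\rm paths}\bigl|\mathbb W_p-\mathsf w_L(p)\,\mathbb Q_p\bigr|=O_*(\eta^{\alpha+1/2}).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathbb P_p$ be $\mathbb W_p$ divided by $a(k)\prod_\pm N^{-\zeta_\pm^2}(\zeta_\pm^2)_{n_\pm}/n_\pm!$, where $\zeta_\pm$ are the final parameters. By \eqref{W-asy} and \eqref{path}, $\mathbb P_p$ is the product of the probabilities $\mathsf p_{\zeta_\pm}$ along the path, times the exponential in \eqref{W-asy}. We first prove that
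\begin{equation}\label{PQ}
\sum_{\rm paths}|\mathbb P_p-\mathbb Q_p|=O_*(\delta^{1/2}).
\end{equation}

Let $\tau_1<\tau_2<\dots$ be the times at which a sequence acquires a box of content zero. Let $\mathcal T=\sum\tau_i^{-1/8}$, summed over both sequences. Under $\mathbb Q_p$, the conditional probability that the $j$-th box has content zero is at most $C/j$, by \eqref{trans}. Therefore
\begin{equation}\label{expT}
\mathbb E_{\mathbb Q_p}e^{\mathcal T}\le\prod_{j\ge1}(1+Cj^{-9/8})^2\le C .
\end{equation}

For $z,z'$ within $O(\delta)$ of $\pm F_\pm$, formula \eqref{trans} and the bound $|y(\bx)|\le j$ give
\begin{equation}\label{like}
\log\frac{\mathsf p_z(Y,\bx)}{\mathsf p_{z'}(Y,\bx)}=O_*\Bigl(\frac{|z-z'|}{1+|y(\bx)|}\Bigr).
\end{equation}
If the $j$-th box lies in the $i$-th diagonal hook, then $j\ge\tau_i$ and $j\ge1+|y_j|$. A hook contains each content at most once. Hence
\begin{equation}\label{hook}
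\sum_j\frac{j^{-1/4}}{1+|y_j|}\le\sum_i\tau_i^{-1/8}\sum_{y\in\Z}(1+|y|)^{-9/8}\le C\mathcal T .
\end{equation}

To bound $R$, let $d_j$ be the number of boxes of content zero in $Y^j$. No content occurs in $Y^j$ more than $d_j$ times. Thus $|\Im g_j(is)|\le(\pi+1)d_j$ when $js\ge1$. Direct integration and \eqref{X} now give
\begin{equation}\label{Rb}
R(Y)\le\int_{1/n}^1|\Im g_n(is)|\,ds\le X+C\int_0^1d_{j(s)}\,ds\le X+C\mathcal T .
\end{equation}

Call a path good if $X\le\delta^{-1/2}$. By \eqref{Lip} and \eqref{like}--\eqref{Rb}, on good paths
\[
\mathbb P_p=\mathbb Q_p\exp\bigl\{O_*(\delta^{1/2})(1+\mathcal T)\bigr\}.
\]
In view of \eqref{expT}, these paths contribute $O_*(\delta^{1/2})$ to \eqref{PQ}. By lemma~\ref{L-mart}, the other paths have $\mathbb Q_p$-measure $O(\delta^{1/2})$. The weight $\mathbb P_p$ is constant on the paths with given final diagrams. So, by the same lemma, the $\mathbb P_p$-measure of the other paths is at most $O(\delta^{1/2})$ times that of the good ones. This proves \eqref{PQ}.

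It remains to replace $\zeta_\pm^2$ by $\alpha_\pm$ in the normalization. We have $\zeta_\pm^2-\alpha_\pm=O(\eta)$, and the derivative of $\log(N^{-x}(x)_n)$ in $x$ is $\log((n+1)/N)+O_*(1)$. Hence the replacement changes the logarithm of the weight by at most
\[
O_*(\eta)+C\eta\sum_\pm\log\frac1{p_\pm+1/L}.
\]
Since $C\eta<\alpha_\pm/2$, its contribution to \eqref{TV} is at most a constant times
\[
\int_{[0,\eta]^2}\bigl(e^{O_*(\eta)}(p_+p_-)^{-C\eta}-1\bigr)\,\mathsf w(dp)=O_*\Bigl(\eta^{\alpha+1}\log\frac1\eta\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of theorem~\ref{T-edge}}

By proposition~\ref{P-low}(ii), a state with $E-E_0\le\omega(k)+\eta$ has $p_\pm\le C\eta$ for large $L$. By \eqref{E-lin} and \eqref{EF}, the set of these states lies between the two sets
\[
v_+p_++v_-p_-\le\eta\mp C\eta^2 .
\]
Since $\mathbb Q_p$ has mass one, proposition~\ref{P-TV} allows us to compute the weights of these sets with the measure \eqref{w-lim}, at the cost of $O(\eta^{\alpha+1/2})$. Dirichlet's integral gives
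\[
\mathsf w\{v_+p_++v_-p_-\le\eta\}=\frac{\mathcal A(k)\,\eta^\alpha}{\Gamma(1+\alpha)},
\]
and \eqref{res-edge} follows. The other assertions were proved in sections~\ref{S-LS} and~\ref{SS-amp}.\qed

\subsection{Proof of theorem~\ref{T-diff}}

The threshold law alone is not sufficient here. When $k^2\log t$ is of order one, a finite part of the weight lies much farther than $1/t$ from the threshold, and we must show that its contribution cancels.

By complex conjugation we may take $t\ge0$. Put $\eta=|k|^{C_1}$ with a large constant $C_1$, and write $\epsilon_k=k^2\log(1/|k|)$. Then the error in \eqref{TV} is $O(k^2)$. By \eqref{smallk} and \eqref{a0},
\begin{equation}\label{w-small}
\mathsf w(dp)=(1+O(k^2))\prod_\pm\alpha_\pm p_\pm^{\alpha_\pm-1}dp_\pm .
\end{equation}
The states with $p\in[0,\eta]^2$ therefore have total weight $\eta^\alpha+O(k^2)=1-O(\epsilon_k)$. By the sum rule in \eqref{series}, all the other states together weigh $O(\epsilon_k)$. The same is true for the square $[0,k^2\eta]^2$. If $t\le1/\eta$, then $e^{-it(E-E_0-\omega(k))}=1+O(k^2)$ on this smaller square, and \eqref{res-diff} follows.

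Let now $t\ge1/\eta$, and put $j=\lceil t^8\rceil$. The levels with $\min(n_+,n_-)<j$ have vanishing $\mathsf w_L$-weight as $L\to\infty$. For the other levels, the law of the first $j$ steps of $\mathbb Q_p$ depends only on $p$ and $k$. It is defined and continuous for all small real $p_\pm\ge0$. Set
\[
\Xi(p)=\mathbb E_{\mathbb Q_p}\exp\bigl\{-it\bigl(\mathcal E(p,\nu^j)-\omega(k)\bigr)\bigr\}.
\]
By \eqref{Lip} and lemma~\ref{L-mart}, replacing $\nu$ by $\nu^j$ in the phase costs $O(tj^{-1/4})=O(k^2)$. Thus \eqref{EF} and \eqref{TV} give
\begin{equation}\label{G-Xi}
\limsup_{L\to\infty}\Bigl|e^{i\omega(k)t}G_L(k_L,t)-\int_{[0,\eta]^2}\Xi(p)\,\mathsf w(dp)\Bigr|=O(\epsilon_k).
\end{equation}

Let $p'=(p_++\pi/(tv_+),\,p_-)$. By \eqref{E-lin}, for every $\nu$,
\[
t\bigl(\mathcal E(p',\nu)-\mathcal E(p,\nu)\bigr)=\pi+O(\eta),\qquad \zeta_\pm(p',\nu)-\zeta_\pm(p,\nu)=O(1/t).
\]
Couple the first $j$ steps of $\mathbb Q_p$ and $\mathbb Q_{p'}$ one step at a time. By \eqref{like}, the coupling fails with probability at most $O_*(1/t)$ times the expectation of $\sum_{i\le j}(1+|y_i|)^{-1}$, summed over both sequences. Each such sum is at most $Cd_j\log j$, and $\mathbb Ed_j\le C\log j$. So the probability of failure is $O_*(t^{-1}\log^2t)$, which is $O(k^2)$ for large $C_1$. Consequently
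\begin{equation}\label{anti}
\Xi(p')=-\Xi(p)+O(k^2).
\end{equation}

The density $\alpha_+p_+^{\alpha_+-1}$, restricted to $[1/t,\eta]$, has total variation at most $2\alpha_+t$. A shift by $\pi/(tv_+)$ thus changes it by $O(k^2)$ in $L^1$. By \eqref{anti}, the integral of $\Xi$ against this density equals its own negative up to $O(k^2)$. Hence the region $p_+\ge1/t$ contributes $O(k^2)$ to the integral in \eqref{G-Xi}. The region $p_+<1/t\le p_-$ is treated in the same way, by shifting $p_-$.

On the remaining square $[0,1/t]^2$ we have $|\Xi-1|\le Ct(p_++p_-)$. By \eqref{w-small}, the integral of this bound is $O(k^2)$, and the square has mass $t^{-\alpha}+O(k^2)$. Finally, $\alpha/(\beta k^2)=1+O(k^2)$ implies
\[
t^{-\alpha}=(1+t)^{-\beta k^2}+O(k^2)
\]
uniformly in $t\ge1$. This proves \eqref{res-diff}.\qed

\section*{Conclusion}

We have derived the two characteristic properties of the ferromagnetic liquid from the Hamiltonian \eqref{Ham}, at every coupling and density: logarithmic spin diffusion in real time, and the power law at the magnon threshold. No effective theory and no hypothesis on the convergence of the form factor series were used.

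Our estimates hold for all limit points as $L\to\infty$; we did not prove that the limit is unique. We also did not treat the threshold at the momenta in $\mathcal X$. At a fixed finite momentum, a complete description of the real-time asymptotics would require the singularities of the structure factor above the threshold as well.

\appendix

\section{Proof of lemma~\ref{L-Pars}\label{A-PL}}

We combine Poisson summation with a contour shift of the kind used for the gas on the infinite line \cite{HecO,TraW}.

{\sl Exchange relations.} Fix $m$ and impose only \eqref{BE1}. Put $\mathbf a=A\mathbf b$ and $\mathsf S_j=(-1)^{N+1}e^{i(\Phi_j-L\la_j)}$. Let $\Pi_r$ exchange the coordinates $r$ and $r+1$ of $\mathbb C^N$, and let $(\mathsf C\mathbf a)_r=\mathbf a_{r+1}$, with indices modulo $N$. From \eqref{phi} we have
\[
ic(s_l-s_j)=(\la_l-\la_j)(s_j-1)(s_l-1).
\]
Together with $\prod_js_j=1$, this gives
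\begin{equation}\label{exch}
\begin{gathered}
\mathbf a(\dots,\la_{r+1},\la_r,\dots)=\mathsf Y_r(\la_{r+1}-\la_r)\,\mathbf a(\la),\qquad \mathsf Y_r(u)=\frac{u\Pi_r+ic}{u-ic},\\
\mathbf a(\la_2,\dots,\la_N,\la_1)=\mathsf S_1\mathsf C\,\mathbf a(\la).
\end{gathered}
\end{equation}
The first relation shows that \eqref{psi} satisfies
\[
(1-\Pi_r)\psi=0,\qquad(1+\Pi_r)(\partial_{r+1}-\partial_r-c)\psi=0\qquad\text{at }x_r=x_{r+1}.
\]
The second one and \eqref{BE2} give $\psi(x_2,\dots,x_N,x_1+L)=\mathsf C\psi(x)$. These are the boundary conditions of $H$, so $\psi_{J,m}$ is an eigenvector.

For fixed real $\la$, the vectors $\mathbf b$ with $m=0,\dots,N-1$ are mutually orthogonal. Indeed, the $r$-th term of the scalar product of two of them is a constant multiple of $\prod_{j\le r}s_j/s_j'-\prod_{j<r}s_j/s_j'$. The sum of these terms is zero by \eqref{BE1}.

{\sl Poisson summation.} By density we may assume that $f$ is smooth and compactly supported in $\mathcal C$. Put $\tilde f(\la)=\int e^{-i\la\cdot x}f(x)\,dx$ and
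\[
U_{\tau}^{(m)}(\la)=\frac{A(\tau\la)}{A(\la)}\,\frac{\mathbf b(\tau\la)\,\mathbf b(\la)^*}{\|\mathbf b(\la)\|^2},\qquad
\mathsf h_m(\la)=\sum_\tau\bigl\langle\tilde f(\tau\la),U^{(m)}_\tau(\la)\tilde f(\la)\bigr\rangle .
\]
Then $|\langle\psi_{J,m},f\rangle|^2=\sum_\tau\mathsf h_m(\tau\la)$. The ratio $A(\tau\la)/A(\la)$ is smooth. When two of the $\la_j$ coincide, the terms of $\mathsf h_m$ cancel in pairs. Thus the left-hand side of \eqref{Pars} is the sum of $\mathsf h_m/\det\mathcal G$ over $m$ and over {\it all} $J\in\Z^N$.

For $0<m<N$, equation \eqref{BE1} keeps $\Lambda$ within a bounded distance of $[\min\la_j,\max\la_j]$. Hence $1/\sum\vp'(\la_j)$, and all derivatives of $U_\tau^{(m)}$ and $\Phi^{\pm1}$, grow at most polynomially. So $\mathsf h_m/\det\mathcal G$ is a Schwartz function of $\Phi$. Poisson summation turns the left-hand side of \eqref{Pars} into
\begin{equation}\label{Pois}
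\sum_{n\in\Z^N}\sum_\tau\int\frac{d^N\la}{(2\pi)^N}\,e^{iLn\cdot\la}\bigl\langle\tilde f(\tau\la),U_{\tau,n}(\la)\tilde f(\la)\bigr\rangle,\qquad
U_{\tau,n}=\sum_{m=0}^{N-1}U^{(m)}_\tau\prod_j\mathsf S_j^{n_j}.
\end{equation}
By orthogonality $U_{{\rm id},0}=1$, and this term gives $\|f\|^2$.

{\sl The other terms vanish.} Let $(\tau,n)\ne({\rm id},0)$. Writing out the two Fourier transforms, with variables $x$ and $y$, produces the exponential $e^{i\la\cdot d(x,y)}$, where
\[
d(x,y)=\tau^{-1}x+Ln-y .
\]
This vector is nonzero on $\mathcal C\times\mathcal C$. By a partition of unity we may assume that $x$ and $y$ lie near generic points $x^0$ and $y^0$, and that $d(x,y)\cdot d^0\ge|d^0|^2/2$, where $d^0=d(x^0,y^0)$.

Let particle $j$, carrying the rapidity $\la_j$, move on the ring from $y_j^0$ with velocity $d_j^0$ for a unit of time. At each moment the order of the particles in $[0,L)$ and their winding numbers define a pair $(\tau',n')$. It changes from $({\rm id},0)$ to $(\tau,n)$, and by genericity the changes occur one at a time. By \eqref{exch}, the vector $\mathbf a(\tau'\la)\prod_j\mathsf S_j^{n'_j}$ is multiplied by $\mathsf C^{\pm1}$ when a particle passes the origin. It is multiplied by some $\mathsf Y_r(\la_l-\la_j)$ when particle $j$ overtakes particle $l$. These matrices do not depend on $m$, so $U_{\tau,n}(\la)$ is their product.

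Overtaking requires $d^0_j>d^0_l$, and $\mathsf Y_r(u)$ is analytic with norm at most one for $\Im u\le0$. Hence $U_{\tau,n}(\la+isd^0)$ has norm at most one for all $s\ge0$. Shifting the contour in \eqref{Pois} by $isd^0$ bounds the term by $Ce^{-s|d^0|^2/2}$. Letting $s\to\infty$, we see that it is zero.\qed

\begin{thebibliography}{99}

\bibitem{EisL} E.~Eisenberg, E.~H.~Lieb, {\it Polarization of interacting bosons with spin}, Phys. Rev. Lett. {\bf 89} (2002) 220403.

\bibitem{FucGKS} J.~N.~Fuchs, D.~M.~Gangardt, T.~Keilmann, G.~V.~Shlyapnikov, {\it Spin waves in a one-dimensional spinor Bose gas}, Phys. Rev. Lett. {\bf 95} (2005) 150402.

\bibitem{ZCG07} M.~B.~Zvonarev, V.~V.~Cheianov, T.~Giamarchi, {\it Spin dynamics in a one-dimensional ferromagnetic Bose gas}, Phys. Rev. Lett. {\bf 99} (2007) 240404.

\bibitem{MatF} K.~A.~Matveev, A.~Furusaki, {\it Spectral functions of strongly interacting isospin-1/2 bosons in one dimension}, Phys. Rev. Lett. {\bf 101} (2008) 170403.

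\bibitem{KamG} A.~Kamenev, L.~I.~Glazman, {\it Dynamics of a one-dimensional spinor Bose liquid: a phenomenological approach}, Phys. Rev. A {\bf 80} (2009) 011603.

\bibitem{ZCG09} M.~B.~Zvonarev, V.~V.~Cheianov, T.~Giamarchi, {\it Edge exponent in the dynamic spin structure factor of the Yang--Gaudin model}, Phys. Rev. B {\bf 80} (2009) 201102.

\bibitem{IzeP} A.~G.~Izergin, A.~G.~Pronko, {\it Temperature correlators in the two-component one-dimensional gas}, Nucl. Phys. B {\bf 520} (1998) 594.

\bibitem{GamPZ} O.~Gamayun, A.~G.~Pronko, M.~B.~Zvonarev, {\it Impurity Green's function of a one-dimensional Fermi gas}, Nucl. Phys. B {\bf 892} (2015) 83.

\bibitem{PozOK} B.~Pozsgay, W.-V.~van Gerven Oei, M.~Kormos, {\it On form factors in nested Bethe Ansatz systems}, J. Phys. A {\bf 45} (2012) 465007.

\bibitem{PakRS} S.~Pakuliak, E.~Ragoucy, N.~A.~Slavnov, {\it Form factors of local operators in a one-dimensional two-component Bose gas}, J. Phys. A {\bf 48} (2015) 435001.

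\bibitem{Sla90} N.~A.~Slavnov, {\it Nonequal-time current correlation function in a one-dimensional Bose gas}, Theor. Math. Phys. {\bf 82} (1990) 273.

\bibitem{KitKMST} N.~Kitanine, K.~K.~Kozlowski, J.~M.~Maillet, N.~A.~Slavnov, V.~Terras, {\it Form factor approach to the asymptotic behavior of correlation functions in critical models}, arXiv:1110.0803; {\it Form factor approach to dynamical correlation functions in critical models}, J. Stat. Mech. (2012) P09001.

\bibitem{ShaPCI} A.~Shashi, M.~Panfil, J.-S.~Caux, A.~Imambekov, {\it Exact prefactors in static and dynamic correlation functions of 1D quantum integrable models}, arXiv:1010.2268.

\bibitem{Koz} K.~K.~Kozlowski, {\it On singularities of dynamic response functions in the massless regime of the XXZ spin-1/2 chain}, arXiv:1811.06076.

\bibitem{KerOV} S.~Kerov, G.~Olshanski, A.~Vershik, {\it Harmonic analysis on the infinite symmetric group}, Invent. Math. {\bf 158} (2004) 551.

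\bibitem{Yang} C.~N.~Yang, {\it Some exact results for the many-body problem in one dimension with repulsive delta-function interaction}, Phys. Rev. Lett. {\bf 19} (1967) 1312.

\bibitem{LiebL} E.~H.~Lieb, W.~Liniger, {\it Exact analysis of an interacting Bose gas. I}, Phys. Rev. {\bf 130} (1963) 1605.

\bibitem{Dor} T.~C.~Dorlas, {\it Orthogonality and completeness of the Bethe ansatz eigenstates of the nonlinear Schroedinger model}, Commun. Math. Phys. {\bf 154} (1993) 347.

\bibitem{Kor} V.~E.~Korepin, {\it Calculation of norms of Bethe wave functions}, Commun. Math. Phys. {\bf 86} (1982) 391.

\bibitem{Sla89} N.~A.~Slavnov, {\it Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. {\bf 79} (1989) 502.

\bibitem{Ker} S.~V.~Kerov, {\it Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. {\bf 34} (2000) 41.

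\bibitem{HecO} G.~J.~Heckman, E.~M.~Opdam, {\it Yang's system of particles and Hecke algebras}, Ann. of Math. {\bf 145} (1997) 139.

\bibitem{TraW} C.~A.~Tracy, H.~Widom, {\it The dynamics of the one-dimensional delta-function Bose gas}, J. Phys. A {\bf 41} (2008) 485204.

\end{thebibliography}

\end{document}
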